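\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BL}{\mathbb{L}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
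\newcommand{\sG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\title[Derived Adequate Moduli Spaces]{Adequate Moduli Spaces in Derived Algebraic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the derived good moduli spaces of Ahlqvist, Hekking, Pernice and Savvas to the adequate setting, which allows reductive and wild stabilizers in positive and mixed characteristic. An adequate moduli space of the classical truncation gives rise to one of the derived stack if the stack is bounded, or has finite inertia, or is finitely presented over a Noetherian ring with truncation locally of the form $[\Spec A/\GL_n]$. The resulting space is universal for maps to derived algebraic spaces. The unrestricted statement is false: there is an almost finitely presented derived stack with truncation $\AA^1\times B\SL_2$ on which every map to an algebraic space is constant.
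\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Some background}
Alper's good moduli spaces \cite{Alp13} apply to stacks whose closed points have linearly reductive stabilizers. In characteristic $p$ this excludes both $\GL_2$ and $\ZZ/p$, so that neither GIT quotients nor Keel--Mori spaces \cite{KM} are good in general. Both are \emph{adequate} moduli spaces \cite{Alp14}. For these, one asks only that invariant functions lift along surjections after being raised to a power.

Ahlqvist, Hekking, Pernice and Savvas defined good moduli spaces for derived Artin stacks. They proved that $X$ has one if and only if its classical truncation $X_\cl$ does, and that it is universal for maps to algebraic spaces \cite[Thms.~2.11, 2.14]{AHPS}. They left open the adequate case, including the question of what should replace cohomological dimension zero in the definition. We know of no later work on this problem.

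Their proof climbs the Postnikov tower of $X$, using that pushforward is $t$-exact. In the adequate setting the cohomological dimension is usually infinite. Each stage of the tower then contributes an obstruction to lifting a function, and each obstruction may cost a further power. The issue is whether one power suffices for all stages.

\subsection*{Statement of results}
For a stack $X$, let $\oO(X)$ be the animated ring $\tau_{\ge0}\Gamma(X,\oO_X)$. We call $X$ \emph{adequately affine} if $X_\cl$ is so in Alper's sense, its higher quasi-coherent cohomology is torsion, and each map $\oO(X)\to\oO(X_{\le m})$ is a universal homeomorphism and a rational isomorphism in degrees $\le m$.

\begin{definition*}[Definition~\ref{def:ams}]
A morphism $q\colon X\to Y$ from a derived Artin stack to a derived algebraic space is an \emph{adequate moduli space} if $X\times_Y\Spec B$ is adequately affine for all \'etale $\Spec B\to Y$, and $\oO_Y\simeq\tau_{\ge0}q_*\oO_X$.
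\end{definition*}

Derived good moduli spaces are adequate, and over $\QQ$ the two notions agree. For a classical stack with affine diagonal one recovers Alper's definition. The main result is the following.

\begin{theorem*}[Theorem~\ref{thm:main}]
{\rm(i)} Suppose that $X_\cl$ has an adequate moduli space $Y_0$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $Y_0$ is a good moduli space;
\item[(b)] $\oO_X$ has only finitely many nonzero homotopy sheaves;
\item[(c)] $X_\cl$ has finite inertia;
\item[(d)] $X$ is of finite presentation over a classical Noetherian ring, and \'etale locally on $Y_0$ the stack $X_\cl$ is of the form $[\Spec A/\GL_n]$.
\end{enumerate}
Then $X$ has an adequate moduli space $Y$, and $Y_0\to Y_\cl$ is a universal homeomorphism which is an isomorphism over $\QQ$.

{\rm(ii)} If $X$ has an adequate moduli space, then so does $X_\cl$.
\end{theorem*}

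Case (a) is the theorem of \cite{AHPS}. Case (b) includes quasi-smooth stacks, and (c) is a derived Keel--Mori theorem without tameness or finiteness assumptions. Case (d) is the hardest. It covers every finitely presented derived enhancement of a GIT quotient stack, over $\ZZ$ or over a field of any characteristic. We do not assume that $X$ itself is a quotient stack.

\begin{theorem*}[Theorem~\ref{thm:universal}]
Every adequate moduli space is universal for maps to derived algebraic spaces.
\end{theorem*}

One would like to drop (a)--(d) altogether. This is impossible, whatever definition one adopts, and in (d) ``finite presentation'' cannot be weakened to ``almost finite presentation''.

\begin{theorem*}[Theorem~\ref{thm:counter}]
Over an algebraically closed field of characteristic $p>0$, there is a derived Artin stack $X$, almost of finite presentation and with $X_\cl=\AA^1\times B\SL_2$, such that every morphism from $X$ to a derived algebraic space is constant on points.
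\end{theorem*}

Two other features of the good case are necessarily lost. The map $Y_0\to Y_\cl$ need not be an isomorphism, and for unbounded $X$ the formation of $Y$ need not commute with restriction to open subsets (Examples~\ref{ex:notiso} and~\ref{ex:nonlocal}). Because of the latter, $Y$ cannot be obtained by simply gluing local quotients.

\subsection*{Methods and earlier work}
To lift a function $b$, we lift the endomorphism $b\cdot\mathrm{id}$ of a suitable vector bundle and take its characteristic polynomial. Using Steinberg modules and a determinant in this way goes back to Haboush and Seshadri \cite{Hab,Ses}. For (d) we show that a single Steinberg-type bundle kills all the obstructions at once, because the weights in a finitely presented stack grow at most linearly with the homological degree. For gluing we use Witaszek's multiplicative perfection \cite{Wit} and Rydh's \'etale d\'evissage \cite{Ryd}. The appendix adapts arguments from \cite{AJ,FP}. The finiteness and formal functions statements proved there along the way are close to results of \cite{TvdK,FvdK,AHL}, and we claim no novelty for them.

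\subsection*{Future directions}
We do not remove the local quotient hypothesis from (d). It is a condition on $X_\cl$ alone, and it is a form of the local reductivity under which adequate moduli spaces are constructed in \cite{AHH}. For stacks with affine diagonal one expects it to be automatic, in view of the local structure conjecture discussed in \cite[\S6]{AH}. We also do not treat non-Noetherian bases in (d).

\subsection*{Layout of the paper}
In \S\ref{sec:1} we study adequately affine stacks. In \S\ref{sec:2} we construct adequate moduli spaces and prove universality. Finitely presented stacks are treated in \S\ref{sec:3}, using a vanishing theorem proved in Appendix~\ref{app}. Applications and counterexamples are in \S\ref{sec:4}.

\subsection*{Notation and conventions}
As in \cite{AHPS}, rings are animated, geometric objects and functors are derived unless called classical, and indexing is homological. Artin stacks are $1$-algebraic. They and their moduli spaces are assumed quasi-compact and quasi-separated, while the target $Z$ in a universal property is an arbitrary algebraic space. We call $X$ \emph{bounded} if $X=X_{\le m}$ for some $m$. We write $\Hom$ for mapping complexes.

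The ring $\oO(X)$ is characterized by $\Map(B,\oO(X))=\Map(X,\Spec B)$. So $\oO(-)$ takes colimits of stacks to limits of rings, which are the connective covers of the limits of the underlying complexes. Flat base change holds for $\Gamma(X,F)$ if $\pi_iF=0$ for $i\gg0$ \cite[Lem.~A.1.3]{HLP}, and for all $F$ if $X$ is an algebraic space.

A \emph{universal homeomorphism} is a map that is integral, surjective and universally injective on classical truncations. Such a map of algebraic spaces identifies the \'etale sites and their affine objects \cite[Tags 05ZH, 07VW]{Stacks}. The \'etale sites of $X$ and $X_\cl$ agree as well. Given $X_\cl\to Y_0$ and an \'etale $U\to Y_0$, we write $X_U$ for the \'etale $X$-stack that lifts $X_\cl\times_{Y_0}U$.

The classical notions of \cite{Alp14} carry the prefix $\sA$. Thus a classical stack is \emph{$\sA$-adequately affine} if, for every surjection of quasi-coherent algebras, each global section of the target has a positive power that lifts. A morphism $q_0$ to a classical algebraic space is an \emph{$\sA$-adequate moduli space} if this holds over each affine \'etale chart and $\oO\simeq\pi_0q_{0*}\oO$.

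\section{Adequacy and global sections}\label{sec:1}

\subsection{Adequate maps of rings}

\begin{definition}
Let $m\ge0$. A ring map $\varphi\colon A\to B$ is \emph{$m$-adequate} if it is a universal homeomorphism and $\pi_i(\varphi)\otimes\QQ$ is bijective for $i\le m$.
\end{definition}

This property is stable under composition and \'etale base change, and it descends along \'etale covers. If $\pi_0(\varphi)\otimes\QQ$ is bijective, then by \cite[Tag 0CNF]{Stacks} the map $\varphi$ is a universal homeomorphism if and only if:
\begin{itemize}
\item[$(*)$] $\ker\pi_0(\varphi)$ is locally nilpotent, and for every prime $p$ and $b\in\pi_0B$, some $b^{p^e}$ lies in the image of $(\pi_0A)_{(p)}\to(\pi_0B)_{(p)}$.
\end{itemize}

\begin{lemma}\label{lem:limits}
Let $(A_\alpha\to B_\alpha)$ be a diagram of $(m+d+1)$-adequate maps, indexed by a finite poset whose nerve has dimension $d$. Then $\lim A_\alpha\to\lim B_\alpha$ is $m$-adequate.
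\end{lemma}

\begin{proof}
For a prime $p$, let $\mathsf P(A)$ be the sequential colimit of the space $\Omega^\infty A_{(p)}$ along $a\mapsto a^p$. The functors $\mathsf P$ and $\Omega^\infty(-\otimes\QQ)$ preserve finite limits. For $i>0$, the $p$-th power map acts on $\pi_i$ at the base point $a$ by $pa^{p-1}$. Hence $\pi_i(\mathsf P(A),a)=(\pi_iA\otimes\QQ)[1/a]$.

If $\pi_0(\varphi)\otimes\QQ$ is bijective, then $(*)$ is equivalent to the bijectivity of $\pi_0\mathsf P(\varphi)$ for all $p$. The only point to note is that $(a+x)^{p^e}=a^{p^e}$ for $e\gg0$ when $x$ is nilpotent and killed by a power of $p$.

It follows that both functors take an $n$-adequate map to a map with $(n-1)$-connected fibers. A limit of $(m+d)$-connected spaces over our poset is $m$-connected. So both functors take $\lim A_\alpha\to\lim B_\alpha$ to a map that is bijective on $\pi_i$ for $i\le m$, and the lemma follows.
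\end{proof}

\subsection{Adequately affine stacks}

\begin{definition}\label{def:aa}
An Artin stack $X$ is \emph{adequately affine} if
\begin{enumerate}
\item $X_\cl$ is $\sA$-adequately affine,
\item $H^i(X_\cl,M)$ is torsion for all $i>0$ and all $M\in\QCoh(X)^\heartsuit$, and
\item $\oO(X)\to\oO(X_{\le m})$ is $m$-adequate for all $m\ge0$.
\end{enumerate}
\end{definition}

Condition (ii) says that $X\otimes\QQ$ has cohomological dimension zero. It follows from (i) if the diagonal is affine, by \cite[\S4.1]{Alp14} and \cite[Prop.~1.17]{AHPS}. If $\Gamma(X,-)$ is $t$-exact, then all three conditions hold.

\begin{proposition}\label{prop:bounded}
If $X$ satisfies {\rm(i)} and {\rm(ii)}, then $\oO(X_{\le n})\to\oO(X_{\le m})$ is $m$-adequate for all $n\ge m$. In particular, if $X$ is also bounded, then it is adequately affine.
\end{proposition}

\begin{proof}
We may assume $n=m+1$. Then $X_{\le n}$ is a square-zero extension of $X_{\le m}$ by $\pi_n\oO_X[n]$. Put $K=\Gamma(X,\pi_n\oO_X[n])$. By (ii), $\pi_iK$ is torsion for $i\le m$, which gives the rational statement. On $\pi_0$, the kernel has square zero, and the image is the kernel of a derivation $\delta$ with values in the torsion module $\pi_{-1}K$. For $e\gg0$, the element $\delta(b^{p^e})=p^eb^{p^e-1}\delta(b)$ vanishes after localizing at $p$. So $(*)$ holds.
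\end{proof}

For unbounded stacks, our tool is the following.

\begin{proposition}\label{prop:norm}
Let $V$ be a vector bundle of rank $r>0$ on $X$ such that $\Gamma(X,\End V\otimes\tau_{>m}\oO_X)$ is $(m+1)$-connective. Then $\oO(X)\to\oO(X_{\le m})$ is $m$-adequate.
\end{proposition}

\begin{proof}
The composite of the unit and the trace $\oO_X\to\End V\to\oO_X$ is multiplication by $r$. So $r$ kills $\pi_i\Gamma(X,\tau_{>m}\oO_X)$ for $i\le m$, and the rational statement follows.

By assumption, restriction to $X_{\le m}$ is bijective on homotopy classes of endomorphisms of $V$. An endomorphism defines a map $X\to[\mathfrak{gl}_r/\GL_r]$, and so has a characteristic polynomial with coefficients in $\pi_0\oO(X)$, compatibly with pullback.

If $a\in\pi_0\oO(X)$ vanishes on $X_{\le m}$, then $a\cdot\mathrm{id}_V\simeq0$, so $a^r=0$. If $b\in\pi_0\oO(X_{\le m})$, lift $b\cdot\mathrm{id}$ to an endomorphism of $V$. Its characteristic polynomial lifts $(t-b)^r$, so each $\binom rib^i$ lifts. If $p^e$ exactly divides $r$, then $\binom r{p^e}$ is prime to $p$. This proves $(*)$.
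\end{proof}

\begin{corollary}\label{cor:finite}
If $X_\cl$ is $\sA$-adequately affine and admits a finite locally free surjection $f$ from an affine scheme, then $X$ is adequately affine.
\end{corollary}

\begin{proof}
Taking copies of open and closed pieces, we may assume that $V_0=f_*\oO$ has constant rank. For every $M\in\QCoh(X)^\heartsuit$, the sheaf $\End V_0\otimes M=f_*f^*(V_0^\vee\otimes M)$ has no higher cohomology. The trace then gives (ii). The obstructions to lifting $V_0$ along the Postnikov tower lie in the groups $H^{n+2}(X_\cl,\End V_0\otimes\pi_n\oO_X)=0$. So $V_0$ lifts to a vector bundle $V$ on $X$. The functor $\Gamma(X,\End V\otimes-)$ is $t$-exact, and Proposition~\ref{prop:norm} applies for every $m$.
\end{proof}

\subsection{Locality}
Lemma~\ref{lem:limits} allows only finite limits, so we replace \v Cech nerves by finite diagrams. The following is a variant of \'etale d\'evissage \cite{Ryd}.

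\begin{lemma}\label{lem:diagram}
Let $U\to Y$ be an \'etale cover of a quasi-compact and quasi-separated classical algebraic space. There is a diagram $(U_\alpha)$ of affine schemes \'etale over $Y$, indexed by a finite poset, whose colimit as an \'etale sheaf of spaces is $Y$. It can be chosen so that each $U_\alpha$ has a torsor under a finite group that maps to $U$ over $Y$.
\end{lemma}

\begin{proof}
We may assume that $U$ is affine. Let $V_d$ be the quotient by $\Sigma_d$ of the complement of the diagonals in the $d$-fold fiber product of $U$ over $Y$. It is a quasi-affine scheme, which is empty for $d$ larger than some $n$. Its image in $Y$ is the open locus $Y_d$ where $U\to Y$ has at least $d$ geometric points in the fiber, and $V_d\to Y_d$ is an isomorphism over $(Y_d\setminus Y_{d+1})_{\rm red}$. So $Y_d$ is the pushout of $Y_{d+1}$ and $V_d$ along their fiber product. By descending induction, $Y=\colim_IV_I$, where $I$ runs over the nonempty subsets of $\{1,\dots,n\}$ and $V_I$ is the fiber product of the $V_d$ with $d\in I$.

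Fix a finite affine open cover of each $V_I$. An index $\alpha$ consists of a set $I$ and, for each nonempty $J\subseteq I$, a nonempty set $\sigma_J$ of members of the cover of $V_J$. Order the indices by reverse inclusion of all the data. Let $U_\alpha\subseteq V_I$ be the intersection of the preimages of all members of all the $\sigma_J$. It is affine, since the $V_J$ are separated. The projection $\alpha\mapsto I$ is a cocartesian fibration. Its fiber over $I$ indexes a product of \v Cech diagrams of open covers of $V_I$, with colimit $V_I$. Hence $\colim U_\alpha=Y$. For the torsor, pull back the $\Sigma_d$-torsor over $V_d$ for some $d\in I$.
\end{proof}

For any map $X_\cl\to Y$, it follows that $X=\colim X_{U_\alpha}$.

\begin{proposition}\label{prop:local}
Let $X_\cl\to Y_0$ be an $\sA$-adequate moduli space. Suppose that $X_U$ is adequately affine for all affine $U$ that are \'etale over some \'etale cover of $Y_0$. Then the same holds for all affine $U$ that are \'etale over $Y_0$.
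\end{proposition}

\begin{proof}
We may assume that $Y_0$ is affine and prove the claim for $U=Y_0$. Condition (i) is given, and (ii) descends by flat base change. Choose $(U_\alpha)$ as in Lemma~\ref{lem:diagram}, with $\Sigma$-torsors $U'_\alpha\to U_\alpha$ mapping to the given cover.

The map $\oO(X_{U'_\alpha})\to\oO(U'_\alpha)$ is an equivariant universal homeomorphism. So $\Sigma$ acts freely on the geometric points of $\Spec\oO(X_{U'_\alpha})$, and $\oO(X_{U'_\alpha})$ is a Galois extension of its homotopy invariants $\oO(X_{U_\alpha})$. The same holds for all truncations. By descent, $X_{U_\alpha}$ satisfies (iii). By Lemma~\ref{lem:limits}, $\oO(X)\to\oO(X_{\le m+d+1})$ is $m$-adequate, where $d$ is the dimension of the poset. Now apply Proposition~\ref{prop:bounded}.
\end{proof}

\section{Derived adequate moduli spaces}\label{sec:2}

\subsection{The definition and its comparison with earlier ones}

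\begin{definition}\label{def:ams}
A morphism $q\colon X\to Y$ from an Artin stack to an algebraic space is an \emph{adequate moduli space} if
\begin{enumerate}
\item $X\times_Y\Spec B$ is adequately affine for every \'etale $\Spec B\to Y$, and
\item $\oO_Y\to\tau_{\ge0}q_*\oO_X$ is an equivalence.
\end{enumerate}
Here $q_*$ is the right adjoint of $q^*\colon\QCoh(Y)\to\QCoh(X)$.
\end{definition}

By the remarks after Definition~\ref{def:aa} and \cite[Prop.~1.14]{AHPS}, good moduli spaces are adequate, and the converse holds over $\QQ$. If $X$ is classical, then (ii) forces $Y$ to be classical. The definition then says that $q$ is an $\sA$-adequate moduli space and $q\otimes\QQ$ has cohomological dimension zero. The last condition is automatic when $q$ has affine diagonal.

The functor $q_*$ need not commute with \'etale base change. We use the following substitute.

\begin{lemma}\label{lem:push}
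Let $q\colon X\to Y$ be a morphism to an algebraic space, and let $(Y_\alpha)$ be a finite diagram of affine \'etale $Y$-schemes with colimit $Y$. Put $S_\alpha=\Spec\oO(X\times_YY_\alpha)$. For every quasi-compact \'etale $U\to Y$,
\[
\tau_{\ge0}\Gamma(U,\tau_{\ge0}q_*\oO_X)\simeq\lim_\alpha\oO(S_\alpha\times_YU).
\]
\end{lemma}

\begin{proof}
The object $q_*\oO_X$ is the limit of the pushforwards of the structure sheaves of the stacks $X\times_YY_\alpha$. These pushforwards factor through the maps $s_\alpha\colon S_\alpha\to Y$. Since pushforward is left $t$-exact, $\tau_{\ge0}q_*\oO_X\simeq\tau_{\ge0}\lim s_{\alpha*}\oO_{S_\alpha}$. The limit is finite and the $s_\alpha$ are representable, so the right side commutes with \'etale base change.
\end{proof}

\subsection{Existence and universality}

\begin{theorem}\label{thm:criterion}
Let $X_\cl\to Y_0$ be an $\sA$-adequate moduli space. Suppose that $X_U$ is adequately affine for all affine $U$ that are \'etale over some \'etale cover of $Y_0$. Then $X$ has an adequate moduli space $q\colon X\to Y$ such that:
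\begin{enumerate}
\item $q_\cl$ factors through a universal homeomorphism $Y_0\to Y_\cl$ that is an isomorphism over $\QQ$;
\item $q\otimes\QQ$ is a good moduli space;
\item $\Map(Y,Z)\to\Map(X,Z)$ is an equivalence for every algebraic space $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:local}, $X_U$ is adequately affine for all affine \'etale $U\to Y_0$. Choose a diagram $(U_\alpha)$ for $Y_0$ as in Lemma~\ref{lem:diagram}. Put $X_\alpha=X_{U_\alpha}$ and $S_\alpha=\Spec\oO(X_\alpha)$. Then $U_\alpha\to S_\alpha$ is a universal homeomorphism. So each \'etale $W\to U_\alpha$ corresponds to an \'etale $S_{\alpha,W}\to S_\alpha$, and $X_W=X_\alpha\times_{S_\alpha}S_{\alpha,W}$. Define a sheaf of rings on the \'etale site of $Y_0$ by
\[
\sB(U)=\lim_\alpha\oO(S_{\alpha,U_\alpha\times U}),
\]
with products taken over $Y_0$. There are natural maps $\sB(U)\to\lim_\alpha\oO(X_{U_\alpha\times U})=\oO(X_U)$.

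\emph{Step 1: for affine $U$ and all $m$, the map $\sB(U)\to\oO((X_U)_{\le m})$ is $m$-adequate.}
Let $W$ be affine and \'etale over $U_\alpha$. By flat base change, $\oO(S_{\alpha,W})\to\oO((X_W)_{\le n})$ is an \'etale base change of $\oO(X_\alpha)\to\oO((X_\alpha)_{\le n})$. So it is $n$-adequate. Each $U_\alpha\times U$ is a quasi-compact separated scheme, hence the colimit of a finite \v Cech diagram of affines. Applying Lemma~\ref{lem:limits} twice, we find $c$ such that $\sB(U)\to\oO((X_U)_{\le m+c})$ is $m$-adequate for all $m$. Proposition~\ref{prop:bounded} completes the step.

\emph{Step 2: construction of $Y$.}
By Step 1, $\sB(U)\to\oO(U)$ is a universal homeomorphism for affine $U$. So an \'etale map of affines $U'\to U$ corresponds to an \'etale $\sB(U)$-algebra $E$. We have $S_{\alpha,U_\alpha\times U'}=S_{\alpha,U_\alpha\times U}\otimes_{\sB(U)}E$, because both sides are \'etale over $S_{\alpha,U_\alpha\times U}$ and have the same pullback to $U_\alpha\times U$. Flat base change for algebraic spaces and the finiteness of the diagram give $\sB(U')=E$.

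Hence the \'etale topos of $Y_0$, equipped with $\sB$, is a Deligne--Mumford stack $Y$ with charts $Y_U=\Spec\sB(U)$. Its groupoids of geometric points are those of $Y_0$, so it is an algebraic space. The maps $\sB(U)\to\oO(X_U)$ define $q\colon X\to Y$, with $X\times_YY_U=X_U$. Lemma~\ref{lem:push} gives $\oO_Y\simeq\tau_{\ge0}q_*\oO_X$. So $q$ is an adequate moduli space. Step 1 gives (i). It also gives $\pi_m\sB(U)\otimes\QQ=H^0(X_U,\pi_m\oO)\otimes\QQ$ for all $m$, which proves (ii).

\emph{Step 3: universality.}
By \cite[Thm.~3.12]{AHR}, $\sA$-adequate moduli spaces are universal for maps to classical algebraic spaces. So $\Map(X_\cl,Z)$ is the set $\Map(Y_0,Z)$. We fix $f\colon Y_0\to Z$ and compare the fibers over $f$. Choose an \'etale map $Z'=\Spec C\to Z$ whose image contains that of $f$.

Each stack $W$ below comes with a classical stack $W_0$ over $Y_0$ and a map $W_0\to W$ that identifies the \'etale sites. Let $\Map_f(W,Z)$ be the space of maps $W\to Z$ that restrict to $f$ on $W_0$. Suppose that a lift $W_0\to Z'$ is given. Then every such map lifts uniquely to $Z'$ compatibly with it, so
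\begin{equation}\label{eq:chart}
\Map_f(W,Z)\simeq\fib\bigl(\Map(C,\oO(W))\to\Map(C,\oO(W_0))\bigr),
\end{equation}
where the fiber is taken over the given lift.

Now choose $(U_\alpha)$ anew, by applying Lemma~\ref{lem:diagram} to the cover $Y_0\times_ZZ'$, and define $X_\alpha$ and $S_\alpha$ accordingly. Let $W$ be a term of the \v Cech nerve of the torsor over $U_\alpha$. Since $W\to U_\alpha$ is finite \'etale, $\oO(S_{\alpha,W})\simeq\oO(X_W)$. So $\Map_f(S_{\alpha,W},Z)\simeq\Map_f(X_W,Z)$ by \eqref{eq:chart}. By descent, $\Map_f(S_\alpha,Z)\simeq\Map_f(X_\alpha,Z)$, and therefore $\Map_f(X,Z)\simeq\lim_\alpha\Map_f(S_\alpha,Z)$.

It remains to show that the map of \'etale sheaves on $Y_0$ given by
\[
\Map_f(Y_U,Z)\longrightarrow\lim_\alpha\Map_f(S_\alpha\times_YY_U,Z)
\]
is an equivalence. This is a local question, so we may assume that $U\to Z$ lifts to $Z'$. The claim then follows from \eqref{eq:chart}, because $\oO(Y_U)=\lim\oO(S_\alpha\times_YY_U)$ by Lemma~\ref{lem:push}, and $\oO(U)=\lim\oO(U_\alpha\times U)$.
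\end{proof}

\begin{theorem}\label{thm:universal}
Every adequate moduli space $q\colon X\to Y$ arises from Theorem~\ref{thm:criterion}. In particular, it is universal for maps to algebraic spaces.
\end{theorem}

\begin{proof}
Let $Y_0$ be the relative spectrum over $Y_\cl$ of $\pi_0(q_\cl)_*\oO_{X_\cl}$. Over each affine \'etale chart of $Y$, the stack $X_\cl$ is $\sA$-adequately affine. So $X_\cl\to Y_0$ is an $\sA$-adequate moduli space.

Choose $(Y_\alpha)$ as in Lemma~\ref{lem:push}. For affine \'etale $U\to Y$, that lemma gives $\oO(U)=\lim\oO(S_\alpha\times_YU)$. Step 1 of the preceding proof now applies, with $S_\alpha\times_{Y_\alpha}W$ in place of $S_{\alpha,W}$ for $W$ \'etale over $Y_\alpha$. It shows that $\oO(U)\to\oO((X\times_YU)_\cl)$ is $0$-adequate. So $Y_0\to Y$ is a universal homeomorphism, every affine \'etale chart of $Y_0$ comes from one of $Y$, and the hypothesis of Theorem~\ref{thm:criterion} holds.

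Let $q'\colon X\to Y'$ be the moduli space it provides, and let $g\colon Y'\to Y$ be the induced map. Since $Y$ and $Y'$ have the same affine \'etale charts, $g$ is affine. Finally $g_*\oO_{Y'}=g_*\tau_{\ge0}q'_*\oO_X=\tau_{\ge0}q_*\oO_X=\oO_Y$, so $g$ is an equivalence.
\end{proof}

\subsection{From the classical truncation to the derived stack}

\begin{theorem}\label{thm:main}
Let $X$ be an Artin stack.
\begin{enumerate}
\item Let $q_0\colon X_\cl\to Y_0$ be an adequate moduli space. Assume one of the following:
\begin{enumerate}
\item[(a)] $q_0$ is a good moduli space;
\item[(b)] $X$ is bounded;
\item[(c)] $X_\cl$ has finite inertia;
\item[(d)] $X$ is of finite presentation over a classical Noetherian ring, and there is an \'etale cover of $Y_0$ by affines $U$ with $(X_U)_\cl\simeq[\Spec A/\GL_n]$ for some $A$ and $n$.
\end{enumerate}
Then $X$ has an adequate moduli space $q\colon X\to Y$ with the properties {\rm(i)--(iii)} of Theorem~\ref{thm:criterion}. In case {\rm(a)}, $q$ is good and $Y_\cl=Y_0$.
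\item If $X$ has an adequate moduli space, then so does $X_\cl$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), we verify the hypothesis of Theorem~\ref{thm:criterion}. In case (a), $\Gamma(X_U,-)$ is $t$-exact for affine $U$. Hence $q_*$ is $t$-exact as well, which gives the last assertion. Case (b) is Proposition~\ref{prop:bounded}. In case (c), $Y_0$ is the coarse space, and \'etale locally on it $X_\cl$ has a finite locally free cover by an affine scheme \cite[Prop.~8.1.2]{Alp14}. So Corollary~\ref{cor:finite} applies. Case (d) follows from Theorem~\ref{thm:fp} below.

Part (ii) was shown in the proof of Theorem~\ref{thm:universal}.
\end{proof}

\begin{remark}
In case (c) the existence of $q_0$ is automatic, by \cite[\S8]{Alp14} and Corollary~\ref{cor:finite}. In case (b), flat base change gives $\oO(Y_U)=\oO(X_U)$, so the formation of $Y$ commutes with \'etale base change.
\end{remark}

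\section{Stacks of finite presentation}\label{sec:3}

In this section $\Lambda$ is a classical Noetherian ring and $G=\GL_n$.

\begin{theorem}\label{thm:fp}
Let $X$ be an Artin stack of finite presentation over $\Lambda$ with $X_\cl\simeq[\Spec A/G]$. Then $X$ is adequately affine.
\end{theorem}

Write $X_0=X_\cl$, and let $j\colon X_0\to X$ be the inclusion. The hypothesis implies that $A$ is of finite type over $\Lambda$, that each $\pi_i\oO_X$ is coherent, and that $\BL_{X/\Lambda}$ is perfect.

\subsection{Slopes and tilting modules}
Consider maps $x\colon B\GG_{m,k}\to X_0$, where $k$ is a field. Composing with $X_0\to BG$ gives an $n$-dimensional representation of $\GG_m$. Let $|x|$ be the largest absolute value of its weights.

\begin{definition}
A connective $F\in\QCoh(X_0)$ has \emph{slope $\le C$} if, for all $x$ and $i$, the weights of $\pi_i(x^*F)$ have absolute value at most $Ci|x|$.
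\end{definition}

Objects of slope $\le C$ are stable under tensor products and positive shifts.

A \emph{$\nabla$-filtration} is a finite filtration whose quotients are dual Weyl modules $\nabla(\lambda)$. A \emph{tilting module} over $\ZZ[1/N]$ is a representation $T$ of $G$ on a nonzero finite free module such that both $T$ and $T^\vee$ have $\nabla$-filtrations. Modules with $\nabla$-filtrations are stable under tensor products \cite[II.4.21, II.B.9]{Jan}.

Fix a prime $p$. We say that a statement holds \emph{for $T$ large} if there are an integer $N_0$ prime to $p$ and a tilting module $T_0$ over $\ZZ[1/N_0]$ with the following property. For every multiple $N$ of $N_0$ and every tilting module $T'$ over $\ZZ[1/N]$, the statement holds for $T=T_0\otimes T'$ after inverting $N$. Finitely many such statements can be imposed at once, and $\End T$ is large when $T$ is. We also write $T$ for the associated vector bundle on $X_0[1/N]$. The next theorem is proved in Appendix~\ref{app}.

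\begin{theorem}\label{thm:vanishing}
Let $X_0=[\Spec A/G]$ with $A$ classical and of finite type over $\Lambda$.
\begin{enumerate}
\item For each coherent sheaf $M$, we have $H^{>0}(X_0,T\otimes M)=0$ for $T$ large.
\item For each $C$, the following holds for $T$ large. If $\kappa\ge0$ and $F$ is almost perfect, $\kappa$-connective and of slope $\le C$, then $\pi_i\Gamma(X_0,\End T\otimes F)=0$ for $i<\kappa/2-1$.
\end{enumerate}
\end{theorem}

\subsection{Growth of weights}
Let $X_1=X_0\times_XX_0$, with projections $p_1,p_2$ and diagonal $\delta\colon X_0\to X_1$. Put
\[
I=\tau_{>0}\oO_X,\qquad I'=\fib(\oO_{X_1}\to\delta_*\oO_{X_0}),\qquad F'=\delta^*I'[-1].
\]
Since $p_{1*}I'\simeq j^*I[1]$, the object $I'$ is $2$-connective, and $F'$ is $1$-connective.

\begin{proposition}\label{prop:slope}
The objects $F'$ and $j^*\tau_{>m}\oO_X$, for $m\ge0$, are almost perfect and have finite slope.
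\end{proposition}

\begin{proof}
They are almost perfect because $j$ and $\delta$ are closed immersions of Noetherian stacks.

We consider families, indexed by $x$, of connective graded complexes over the fields $k$. Such a family has \emph{linear growth} if the weights of $\pi_i$ are bounded in absolute value by $C(i+1)|x|$, with $C$ independent of $i$ and $x$. For $1$-connective families this is the same as a bound $C'i|x|$, and the latter is stable under tensor products. Let $B$ be a family of graded $k$-algebras with $\pi_0B=k$ and augmentation ideal $\bar B$, and let $M$ be a family of connective graded $B$-modules. We use four facts.
\begin{enumerate}
\item[(1)] If $B$ and $M$ have linear growth, so does $M\otimes_Bk$. Indeed, the bar construction filters it with quotients $M\otimes\bar B^{\otimes a}[a]$.
\item[(2)] If $B$ and $M\otimes_Bk$ have linear growth, so does $M$. Indeed, the Postnikov tower of $B$ filters it with quotients $\pi_aB[a]\otimes(M\otimes_Bk)$.
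\item[(3)] If $k\otimes_Bk$ has linear growth, so does $B$. Indeed, the tensor powers of $\bar B$ over $B$ filter $B$ with quotients $(\bar B\otimes_Bk)^{\otimes a}$, and $\bar B\otimes_Bk=\fib(k\to k\otimes_Bk)$ is $1$-connective.
\item[(4)] If all weights of $L=\BL_{B/k}\otimes_Bk$ are bounded by $C|x|$, then $B$ has linear growth. Indeed, the adic filtration of $B$ has quotients $\Sym^aL$, whose weights are bounded by $aC|x|$. Its $a$-th step is $a$-connective \cite[\S6]{Qui}, as one sees by resolving $B$ by free algebras on $1$-connective modules.
\end{enumerate}

Choose a closed immersion $\iota\colon X_0\to X'=[\Spec P/G]$, with $P$ as in Lemma~\ref{lem:devissage}. For a coherent sheaf $M$ on $X_0$, that lemma builds $\iota_*M$ from finitely many objects $P\otimes_\Lambda W[i]$. Each $W$ has finitely many weights, so all weights of $x^*\iota^*\iota_*M$ are bounded by $C|x|$. In particular, $B'=x^*\iota^*\iota_*\oO_{X_0}$ has linear growth. By (1), so does $x^*M=(x^*\iota^*\iota_*M)\otimes_{B'}k$. For a perfect complex $L$ on $X_0$, the complexes $x^*L$ lie in a fixed range of degrees. It follows that their weights are bounded by $C|x|$ for some $C$.

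Put $B=x^*j^*j_*\oO_{X_0}$. Then $\Spec B$ and $\Spec B'$ are the fibers at $x$ of $X_0\to X$ and $X_0\to X'$. Base change from $\Lambda$ to $k$ and take double loop spaces at $x$. This gives $\GG_m$-equivariant fiber sequences
\[
\Omega^2\Spec B'\to\Omega^2X_0\to\Omega^2X',\qquad
\Omega^2\Spec B\to\Omega^2X_0\to\Omega^2X.
\]
All three stacks have affine diagonal, so every term is affine with classical truncation $\Spec k$. At the base point, the cotangent complexes of $\Omega^2X'$ and $\Omega^2X$ are $x^*\BL_{X'/\Lambda}[2]$ and $x^*\BL_{X/\Lambda}[2]$. These come from perfect complexes. So $\oO(\Omega^2X')$ and $\oO(\Omega^2X)$ have linear growth by (4).

Taking loops replaces an algebra $B$ by $k\otimes_Bk$. Hence $\oO(\Omega^2\Spec B')$ has linear growth, by (1) applied twice. By (2) and the first sequence, so does $\oO(\Omega^2X_0)$. By (1) and the second sequence, so does $\oO(\Omega^2\Spec B)$. By (3) applied twice, so do $k\otimes_Bk$ and $B$.

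The complex $x^*F'[2]$ is the augmentation ideal of $k\otimes_Bk$, so $F'$ has finite slope. For coherent $M$, the $B$-module $x^*j^*j_*M$ has base change $x^*M$, so it has linear growth by (2). Finally, $\tau_{>m}\oO_X$ is built from $\oO_X$ and finitely many shifts of sheaves $j_*M$. So $x^*j^*\tau_{>m}\oO_X$ has linear growth, and it is $1$-connective.
\end{proof}

\subsection{Lifting the tilting module}

\begin{proposition}\label{prop:lift}
Fix $m$. For $T$ large, $T$ extends to a vector bundle $V$ on $X$ such that $\Gamma(X,\End V\otimes\tau_{>m}\oO_X)$ is $(m+1)$-connective.
\end{proposition}

\begin{proof}
Put $m'=2m+3$. Let $C$ bound the slopes of $F'$, $j^*I$ and $j^*\tau_{>m'}\oO_X$. Take $T$ so large that Theorem~\ref{thm:vanishing}(ii) holds for $C$, and $\End T\otimes\pi_i\oO_X$ has no higher cohomology for $i\le m'$. We invert $N$ throughout.

For connective $D\in\QCoh(X_0)$, put $\Theta D=\fib(j^*j_*D\to D)[-1]$. By base change, $\Theta D=p_{1*}(I'\otimes p_2^*D)[-1]$. So $\Theta$ is exact and raises connectivity by one. The tensor powers of $I'$ give $\Theta D$ a complete filtration with quotients
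\[
D\otimes F'^{\otimes l}[l-1],\qquad l\ge1.
\]
We claim that $\Hom(T,\Theta^a(T\otimes F))$ is $(-1)$-connective for all $a\ge0$ and all connective almost perfect $F$ of slope $\le C$. For $a=0$ this is Theorem~\ref{thm:vanishing}(ii). For the inductive step, apply $\Theta^{a-1}$ to the filtration of $\Theta(T\otimes F)$, and use that the limit of a tower with $(-1)$-connective layers is $(-1)$-connective. In particular,
\begin{equation}\label{eq:obstruction}
\text{every map }T\to\Theta^aT[2]\text{ is null.}
\end{equation}

We now construct connective objects $M_a\in\QCoh(X)$ with $j^*M_a\simeq T\oplus\Theta^{a+1}T[1]$. By \eqref{eq:obstruction}, we can take $M_0=j_*T$. Given $M_a$, put $D=\Theta^{a+1}T$. Let $M_{a+1}$ be the fiber of the map $M_a\to j_*D[1]$ that is adjoint to the projection $j^*M_a\to D[1]$. This projection factors as
\[
j^*M_a\to j^*j_*D[1]\to D[1].
\]
The first map has fiber $j^*M_{a+1}$, the second has fiber $\Theta D[2]$, and the composite has fiber $T$. So $j^*M_{a+1}$ is the fiber of a map $T\to\Theta D[2]$. By \eqref{eq:obstruction}, $j^*M_{a+1}\simeq T\oplus\Theta D[1]$, as required.

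The fiber of $M_{a+1}\to M_a$ is $(a+1)$-connective. Hence $V=\lim M_a$ is connective and $j^*V\simeq T$. A connective module whose restriction to the classical truncation is a vector bundle is itself a vector bundle.

Finally, filter $\tau_{>m'}\oO_X$ by the objects $\tau_{>m'}\oO_X\otimes I^{\otimes a}$. The quotients are the pushforwards of $j^*\tau_{>m'}\oO_X\otimes(j^*I)^{\otimes a}$, which are $(2m+4)$-connective and of slope $\le C$. By Theorem~\ref{thm:vanishing}(ii), $\Gamma(X,\End V\otimes\tau_{>m'}\oO_X)$ is $(m+1)$-connective. By the choice of $T$, so is $\Gamma(X,\End V\otimes\pi_i\oO_X[i])$ for $m<i\le m'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
Conditions (i) and (ii) of Definition~\ref{def:aa} hold by \cite[Thm.~9.1.4]{Alp14} and because $G_\QQ$ is linearly reductive. Fix $m$. By Propositions~\ref{prop:lift} and~\ref{prop:norm}, each prime $p$ has an integer $N_p$ prime to $p$ such that
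\[
\oO(X[1/N])\to\oO(X[1/N]_{\le m+2})
\]
is $(m+2)$-adequate for all multiples $N$ of $N_p$.

Put $N=N_2$. For $p\mid N$, let $N'_p$ be the product of $N_p$ and the prime-to-$p$ part of $N$. The open sets $D(N)$ and $D(N'_p)$ cover $\Spec\ZZ$, and $D(N'_p)\cap D(N'_\ell)\subseteq D(N)$ for $p\ne\ell$. So $\Spec\ZZ$ is the colimit of the one-dimensional diagram formed by the inclusions $D(N)\supseteq D(NN'_p)\subseteq D(N'_p)$. By Lemma~\ref{lem:limits}, $\oO(X)\to\oO(X_{\le m+2})$ is $m$-adequate. Proposition~\ref{prop:bounded} now gives (iii).
\end{proof}

\section{Applications and examples}\label{sec:4}

\subsection{Derived invariant theory}

\begin{corollary}
Let $H$ be a split reductive group over a classical Noetherian ring $\Lambda$.
\begin{enumerate}
\item Let $X$ be of finite presentation over $\Lambda$ with $X_\cl=[Q^{ss}/H]$, where $Q$ is projective over $\Lambda$ with an ample linearization. Then $X$ has an adequate moduli space, and the GIT quotient maps to it by a universal homeomorphism.
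\item Let $B$ be a finitely presented animated $\Lambda$-algebra with an $H$-action, and let $B^{hH}$ be its derived invariants. Then $[\Spec B/H]\to\Spec\tau_{\ge0}B^{hH}$ is an adequate moduli space, and $\pi_0(B^{hH})\to(\pi_0B)^H$ is a universal homeomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
There is an embedding $H\subseteq\GL_n$ with affine quotient. So the quotient of a classical affine scheme by $H$ has the form $[\Spec A/\GL_n]$, and Theorem~\ref{thm:main}(d) applies in both cases. In (ii), $Y_0$ is affine. Hence so is $Y$, and $\oO(Y)=\oO([\Spec B/H])$.
\end{proof}

For example, the derived character stack $\Map(K,BH)$ of a finite connected CW complex $K$ has an adequate moduli space over $\ZZ$. So does the derived stack of Gieseker semistable sheaves with fixed Hilbert polynomial on a smooth projective variety in any characteristic. Here one uses \cite{TV} for finite presentation and \cite{Lan} for the GIT description. By case (c), derived stacks of stable maps have adequate moduli spaces even when they are not tame.

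\subsection{Counterexamples}
Let $k$ be algebraically closed of characteristic $p$, and let $G=\SL_2$ over $k$. Classically, the exponent needed to lift an $\SL_2$-invariant cannot be bounded uniformly over all algebras (see the introduction of \cite{Alp14}). In the next example it is infinite for a single stack.

\begin{theorem}\label{thm:counter}
There is an Artin stack $X$, almost of finite presentation over $k$ and with $X_\cl=\AA^1\times BG$, such that every morphism from $X$ to an algebraic space is constant on $|X|$.
\end{theorem}

\begin{proof}
For $r\ge1$, let $E=E_r$ be the subgroup $\FF_{p^r}\subset\GG_a\subset G$. Let $C_r$ consist of the terms of degree $\le r$ in a resolution of $k$ by finite free $kE$-modules. Then $C_r$ is the fiber of a class $u_r\colon k\to U_r[r+1]$, where $U_r=\pi_rC_r$.

\emph{Step 1: for $0<N<p^r$, the map $\Sym^NC_r\to k$ has no $E$-equivariant section.}
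The skeleta of $C_r$ induce a finite filtration on $\Sym^NC_r$. Its associated graded is
\[
\Sym^N(kE\otimes D)=\bigoplus_{\nu}\bigotimes_{e\in E}\Sym^{\nu(e)}D,
\]
where $D$ is a perfect complex with trivial action and $\nu$ runs over the functions $E\to\ZZ_{\ge0}$ with sum $N$. No such $\nu$ is constant. So this is a finite sum of complexes induced from proper subgroups.

Let $\zeta\in H^*(E,k)$ be the product of the Bocksteins of all nonzero homomorphisms $E\to\FF_p$. It restricts to zero on every proper subgroup, so it acts nilpotently on $\Sym^NC_r$. But $\zeta$ is a nonzero element of a polynomial subring of $H^*(E,k)$, so it is not nilpotent. Hence $k$ is not a retract of $\Sym^NC_r$.

\emph{Step 2: construction of $X$.}
Since $G/E$ is affine, $H^{r+1}(E,U_r)=H^{r+1}(G,\Ind_E^GU_r)$. So $u_r$ comes from a class in $H^{r+1}(G,W_r)$ for some finite-dimensional submodule $W_r\subset\Ind_E^GU_r$. These classes define a map from $k$ to $\prod_rW_r[r+1]=\bigoplus_rW_r[r+1]$. Put
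\[
M=\fib\Bigl(k\to\bigoplus_{r\ge1}W_r[r+1]\Bigr),\qquad X=\Spec_{BG}\Sym M.
\]
The object $M$ is almost perfect with $\pi_0M=k$. So $X$ is almost of finite presentation and $X_\cl=\Spec k[t]\times BG$. For each $r$, there is a map $M|_{E_r}\to C_r$ over $k$. By Step 1,
\begin{equation}\label{eq:nolift}
\pi_0\Gamma(BG,\Sym^NM)\to k\,t^N\quad\text{is zero for all }N>0.
\end{equation}

\emph{Step 3: maps out of $X$.}
Let $f\colon X\to Z$ be a map to an algebraic space, and let $f_0\colon\AA^1\to Z$ be the induced map. Choose an affine \'etale chart $Z'\to Z$ with a $k$-point over $f_0(0)$. Since $G$ is connected, this point determines a lift to $Z'$ of the restriction of $f$ to $\{0\}\times BG$. The lift extends uniquely to the nilpotent thickenings $\Spec_{BG}(\Sym M/\Sym^{>n}M)$ for all $n$.

By \eqref{eq:nolift}, every function on $Z'$ pulls back to a constant in $k[t]/(t^{n+1})$. So the lift $\Spec k[[t]]\to Z'$ of $f_0$ factors through $\Spec k$. Hence $f_0$ sends $0$ and the generic point to the same point of $Z$. For $a\in k$, the map $M\to k\xrightarrow{a}k$ defines an automorphism of $X$ that lifts translation by $a$. So the same holds for every closed point of $\AA^1$ in place of $0$.
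\end{proof}

\begin{example}\label{ex:notiso}
The truncation $X_{\le1}$ of this stack has an adequate moduli space $Y$, by Theorem~\ref{thm:main}(b). The map $M|_{E_1}\to C_1$ factors through $\tau_{\le1}M$. By Step 1, the function $t$ does not lift to $X_{\le1}$. So $\AA^1\to Y_\cl$ is not an isomorphism.
\end{example}

\begin{example}\label{ex:nonlocal}
Let $X=\AA^1\times\Spec\Sym(k[2])\times B(\ZZ/p)$, which is of finite presentation and has finite inertia. We have $\Sym^n(k[2])=k[2n]$ and $H^{2n}(\ZZ/p,k)=k$. So for affine open $U\subseteq\AA^1$,
\[
\pi_0\oO(X_U)=\prod_{n\ge0}\oO(U).
\]
This does not commute with localization. Hence the adequate moduli space of $X_{\GG_m}$ is not an open subspace of that of $X$. By universality, no other notion of categorical quotient can avoid this.
\end{example}

\appendix
\section{The vanishing theorem}\label{app}

We prove Theorem~\ref{thm:vanishing}. Again $G=\GL_n$, the ring $\Lambda$ is classical Noetherian, $p$ is a fixed prime, and $X_0=[\Spec A/G]$ with $A$ classical and of finite type over $\Lambda$. We use that $R=A^G$ is of finite type over $\Lambda$ and that invariants of finite equivariant $A$-modules are finite over $R$; see \cite{FvdK} and \cite[Thm.~6.3.3]{Alp14}.

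\subsection{Coherent sheaves}
Every representation of $G$ on a finitely generated abelian group is a quotient of one on a lattice \cite{Ser}. So $A$ is an equivariant quotient of $P=\Lambda\otimes\Sym V$ for some representation $V$ on a lattice.

\begin{lemma}\label{lem:devissage}
Every finite equivariant $P$-module $M$ is a finite iterated extension of objects $P\otimes_\Lambda W[i]$, where $i\ge0$ and $W$ is a finite $\Lambda$-module with $G$-action.
\end{lemma}

\begin{proof}
Filter $M$ by degree, starting from a finite $G$-stable $\Lambda$-submodule that generates it. The Rees module $\bar M$ is a finite graded module over $\bar P=P[t]$, and $M=\bar M\otimes_{\bar P}\bar P/(t-1)$. The Koszul complex shows that $K=\bar M\otimes_{\bar P}\Lambda$ has finitely many nonzero homotopy modules, each finite over $\Lambda$. So $K$ is nonzero in only finitely many internal degrees.

If $d$ is the lowest of these, then $K_d=\bar M_d$. Passing to the cofiber of $\bar P\otimes_\Lambda K_d\to\bar M$ removes $K_d$ from $K$. Repeating this and using graded Nakayama, we build $\bar M$ from the objects $\bar P\otimes_\Lambda K_d$. Now filter each $K_d$ by its homotopy modules and set $t=1$.
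\end{proof}

\begin{lemma}\label{lem:acyclic}
Let $M$ be a coherent sheaf on $X_0$.
\begin{enumerate}
\item For $T$ large, $H^{>0}(X_0,T\otimes M)=0$.
\item If $\Lambda$ is a domain, there is a dense open subset of $\Spec\Lambda$ such that, for $T$ large, the vanishing in {\rm(i)} holds for the fibers $M_s$ at all its points $s$.
\item Each $H^i(X_0,M)$ is a finite $R$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the finite set of weights of the modules $W$ in Lemma~\ref{lem:devissage} and of the exterior powers $\wedge^iV$. Put $\rho=(n-1,\dots,0)$. Choose a power $q$ of $p$ such that $(q-1)\rho+\Sigma$ consists of dominant weights, and put $\St=\nabla((q-1)\rho)$. Modulo $p$ this is a Steinberg module, which is simple. So the map to $\St$ from the Weyl module is an isomorphism after inverting some $N_0$ prime to $p$, and $\St$ is tilting over $\ZZ[1/N_0]$.

Let $W$ have weights in $\Sigma$. Filter it by weights as a module over the Borel subgroup. By the tensor identity and Kempf vanishing \cite[II.4.5, II.B.4]{Jan}, $\St\otimes W$ has a finite filtration with quotients $\nabla((q-1)\rho+\nu)\otimes_\ZZ W_\nu$, where $G$ acts trivially on $W_\nu$. In particular, $\St\otimes\wedge^iV$ has a $\nabla$-filtration.

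We claim that $\St\otimes\Sym^aV$ has a $\nabla$-filtration for all $a$ (compare \cite{AJ}). A finite free module $E$ has one if and only if $H^{>0}(G,E\otimes\nabla(\lambda))=0$ for all $\lambda$ \cite[II.B.9]{Jan}. This condition passes to direct summands and to modules with a finite left resolution by such modules. For $a>0$, the Koszul complex resolves $\St\otimes\Sym^aV$ by the modules $\St\otimes\wedge^iV\otimes\Sym^{a-i}V$ with $i\ge1$. Since $\St$ is a summand of $\St\otimes\St^\vee\otimes\St$, each of these is a summand of
\[
(\St\otimes\wedge^iV)\otimes\St^\vee\otimes(\St\otimes\Sym^{a-i}V).
\]
The claim follows by induction on $a$.

Now let $T=\St\otimes\St\otimes T'$. Then $T\otimes\Sym V\otimes W$ is filtered by direct sums of modules $E\otimes_\ZZ W_\nu$, where $E$ has a $\nabla$-filtration. These have no higher cohomology. So $\Gamma(BG,T\otimes P\otimes_\Lambda W[i])$ is connective, and (i) follows from Lemma~\ref{lem:devissage}.

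For (ii), shrink $\Spec\Lambda$ so that $M$ and the modules $W$ are flat. The d\'evissage then specializes to every fiber, and the same $T$ works.

For (iii), the unit embeds $M$ in the acyclic sheaf $\End T\otimes M$, with coherent cokernel. Induction on $i$ gives finiteness after inverting an integer prime to $p$. Since $p$ is arbitrary, this suffices.
\end{proof}

This proves Theorem~\ref{thm:vanishing}(i). Note that the lemma applies to every classical stack that is affine and of finite type over $BG_{\Lambda'}$, for any Noetherian ring $\Lambda'$.

\subsection{Closed orbits}
Let $H$ be the product of a split torus and a split simply connected semisimple group over $\ZZ$. Put $h(\lambda)=\langle\lambda,2\rho^\vee\rangle$. The next bound is in the spirit of \cite{FP}.

\begin{lemma}\label{lem:simple}
There is a constant $c$ with the following property. Over any field of characteristic $\ell>0$, each simple $H$-module $L(\lambda)$ is a finite iterated extension of objects $\nabla(\mu)[-i]$ with $0\le i\le c\,h(\lambda)/\ell$.
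\end{lemma}

\begin{proof}
Let $\omega$ be the order of the Weyl group. The composition factors of $\nabla(\lambda)/L(\lambda)$ are modules $L(\mu)$ with $0\le h(\mu)<h(\lambda)$. By the linkage principle \cite[II.6.13]{Jan}, all weights $\mu$ obtained by iterating this have $h(\mu)$ in a set of at most $\omega$ residue classes modulo $\ell$. By induction, we can therefore take $i\le\omega(1+h(\lambda)/\ell)$.

If $h(\lambda)=0$ or $h(\lambda)+h(\rho)\le\ell$, then $L(\lambda)=\nabla(\lambda)$ \cite[II.5.6]{Jan}. Otherwise $1\le(1+h(\rho))h(\lambda)/\ell$. So $c=\omega(2+h(\rho))$ works.
\end{proof}

Fix $C$. Call $F\in\QCoh(X_0)$ \emph{admissible} if it is almost perfect, connective and of slope $\le C$.

Let $Z\subseteq\Spec R$ be an integral closed subscheme. The fiber of $X_0$ over the generic point of $Z$ has a unique closed point. Let $\sG\subseteq X_0$ be its reduced closure, which surjects onto $Z$. Let $J$ be the ideal of $\sG$, and put $M_a=J^a/J^{a+1}$.

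\begin{lemma}\label{lem:fibers}
There is a dense open $Z^\circ\subseteq Z$ over which all $M_a$ are flat, and such that the following holds for $T$ large. For all $y\in Z^\circ$, all $a$, and all $\kappa$-connective admissible $F$,
\[
\pi_i\Gamma(X_0,\End T\otimes(M_a)_y\otimes F)=0\qquad\text{for }i<\kappa/2,
\]
where $(M_a)_y$ is the fiber of $M_a$ over $y\in Z$.
\end{lemma}

\begin{proof}
The algebra $\bigoplus M_a$ is finitely generated, so generic flatness applies to it. The reduced geometric generic fiber of $\sG\to Z$ is the classifying stack of the stabilizer of a closed orbit. By Matsushima's theorem \cite[Thm.~9.4.1]{Alp14}, the reduced identity component $H_0$ of this stabilizer is reductive. We view $H_0$ as a split group over $\ZZ$.

Spreading out, we find a dense affine open $Z^\circ$ and the following data:
\begin{itemize}
\item an integral scheme $S$ with a finite flat surjection $S\to Z^\circ$;
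\item a closed substack $\sG'\subseteq\sG\times_ZS$ defined by a nilpotent ideal $\mathfrak n$;
\item a finite locally free surjection $g\colon BH_{0,S}\to\sG'$ over $S$.
\end{itemize}
Let $D$ be the $\mathfrak n$-adic associated graded of the pullback of $\bigoplus M_a$ to $\sG\times_ZS$. It is a finitely generated algebra on $\sG'$. Shrinking $Z^\circ$, we may assume that it is flat over $S$.

Choose a central isogeny $H\to H_0$ with $H$ as in Lemma~\ref{lem:simple}. Its kernel is of multiplicative type, so pullback to $BH$ does not change cohomology. For $s\in S$, the cocharacter $2\rho^\vee$ gives a map $x_s\colon B\GG_m\to BH_s\to X_0$. The number $w=|x_s|$ does not depend on $s$.

If the function field of $S$ has characteristic $\ell>0$, choose $q=\ell^r$ with $\ell q\ge2cCw$. Otherwise put $q=1$ and $r=0$, and shrink $Z^\circ$ so that all positive residue characteristics $\ell$ satisfy $\ell\ge2cCw$. By Steinberg's tensor product theorem \cite[II.3.16]{Jan}, each simple $H_s$-module can be written
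\[
L(\lambda)=L(\lambda_0)\otimes L(\lambda_1)^{(r)},\qquad h(\lambda_1)\le h(\lambda)/q.
\]
Here $(r)$ denotes the Frobenius twist, and $\lambda_0$ lies in a fixed finite set, which is $\{0\}$ if $q=1$.

The algebra $\bigoplus_\mu\nabla(\mu)^{(r)}$ is finitely generated \cite[II.14.20]{Jan}. So
\[
g^*D\otimes\bigoplus_{\lambda_0}L(\lambda_0)\otimes\bigoplus_\mu\nabla(\mu)^{(r)}
\]
is a finite module over a finitely generated algebra on $BH_S$. This remains true after pushing forward to $BH_{0,S}$, which is affine over $BG_S$. Apply Lemma~\ref{lem:acyclic}(ii) and shrink $Z^\circ$ again. For $T$ large and all $s,\lambda_0,\mu$, we obtain
\[
H^{>0}\bigl(H_s,\End T\otimes D_s\otimes L(\lambda_0)\otimes\nabla(\mu)^{(r)}\bigr)=0.
\]
By Lemma~\ref{lem:simple}, $H^i(H_s,\End T\otimes D_s\otimes L(\lambda))=0$ for $i>c\,h(\lambda)/(\ell q)$. At points of characteristic zero there is no higher cohomology at all.

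If $L(\lambda)$ is a composition factor of $\pi_b(F|_{BH_s})$, then $h(\lambda)\le Cbw$ by the slope condition at $x_s$. So the cohomology above vanishes for $i>b/2$. The Postnikov tower of $F|_{BH_s}$ now gives
\[
\pi_i\Gamma(BH_{0,s},\End T\otimes D_s\otimes F)=0\qquad\text{for }i<\kappa/2.
\]

The sheaf $Q=g_*\oO/\oO$ is a vector bundle on $\sG'$. For $T$ large, $H^1(\sG',\End T\otimes Q^\vee)=0$ by Lemma~\ref{lem:acyclic}(i), so $T\to T\otimes g_*\oO$ splits. Hence the same vanishing holds with $\sG'_s$ in place of $BH_{0,s}$.

Finally, choose $s$ over $y$. The extension $k(s)/k(y)$ is finite, and $(M_a)_y\otimes k(s)$ has a finite filtration whose quotients are direct summands of $D_s$. The lemma follows from the projection formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}(ii)}
By Noetherian induction, $\Spec R$ is a finite union of sets $Z^\circ$ as in Lemma~\ref{lem:fibers}. Take $T$ large for all of them, and invert $N$. Let $F$ be admissible and $\kappa$-connective.

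\emph{Step 1: completions.}
Let $y\in Z^\circ$. Let $(\hat R,\fm)$ be the completed local ring of $R$ at $y$, and put $\hat X=X_0\otimes_R\hat R$. Write $\Phi(M)=\Gamma(\hat X,\End T\otimes M\otimes F)$. For a coherent sheaf $M$ and a proper ideal $\fa\subset\oO_{\hat X}$, we claim that
\begin{equation}\label{eq:formal}
\Phi(M)\simeq\lim_a\Phi(M/\fa^aM).
\end{equation}
Fix $i$ and $m$, and put $K_a=\pi_i\Gamma(\hat X,\tau_{\le m}(\End T\otimes\fa^aM\otimes F))$. By Lemma~\ref{lem:acyclic}(iii) applied to the Rees algebra of $\fa$, the module $\bigoplus K_a$ is finite over the finitely generated $\hat R$-algebra $\bigoplus(\fa^a)^G$. Moreover $\fa^G\subseteq\fm$. So for given $a$ and $b$, the image of $K_{a'}\to K_a$ lies in $\fm^bK_a$ once $a'$ is large. Each $K_a$ is $\fm$-adically complete, so $\lim K_a=\lim^1K_a=0$. Taking the limit over $m$ gives $\lim_a\Phi(\fa^aM)=0$, which is \eqref{eq:formal}.

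Apply \eqref{eq:formal} first with $M=M_a$ and $\fa=\fm\oO_{\hat X}$. By flatness over $Z^\circ$, the graded pieces are finite direct sums of copies of $(M_a)_y$. So $\pi_i\Phi(M_a)=0$ for $i<\kappa/2$, by Lemma~\ref{lem:fibers}. Then apply it with $M=\oO_{\hat X}$ and $\fa=J\oO_{\hat X}$. We obtain
\begin{equation}\label{eq:complete}
\pi_i\Gamma(\hat X,\End T\otimes F)=0\qquad\text{for }i<\kappa/2.
\end{equation}

\emph{Step 2: globalization.}
Since $\Gamma(X_0,\End T\otimes F)$ need not commute with localization on $R$, we argue with towers. Fix $i<\kappa/2$, and put $L_m=\pi_i\Gamma(X_0,\End T\otimes\tau_{\le m}F)$. These are finite $R$-modules. We claim that the tower $(L_m)$ is pro-zero.

Suppose not. Then for some $m$, the images $L_{m,m'}$ of $L_{m'}\to L_m$ are nonzero for all $m'\ge m$. Their supports decrease, so they stabilize. Let $y$ be a generic point of the stable support. For large $m'$, the modules $L_{m,m'}\otimes\hat R$ have finite length. They therefore stabilize to a nonzero module.

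Towers of finite $\hat R$-modules have vanishing $\lim^1$ \cite[\S8]{Jen}. So $\lim_{m'}(L_{m'}\otimes\hat R)$ surjects onto this nonzero module. But this limit is a quotient of $\pi_i\Gamma(\hat X,\End T\otimes F)$, by flat base change and the Milnor sequence. This contradicts \eqref{eq:complete} and proves the claim.

If $i+1<\kappa/2$, then the towers in degrees $i$ and $i+1$ are both pro-zero. The Milnor sequence gives $\pi_i\Gamma(X_0,\End T\otimes F)=0$.\qed

\end{document}
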